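\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{}{\par\vspace{2mm}}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\D}{\mathcal D}
\newcommand{\size}[1]{\left|#1\right|}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\XG}{XG}

\begin{document}
\title{\textbf{Minimum subgraphs of Kneser graphs and small
    non-embeddable complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Schrijver graph is a minimal induced subgraph of the Kneser
  graph $\KG(n,k)$ with chromatic number $n-2k+2$. We show that for
  $k\geq 3$ and large $n$ it is not a minimum one:
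  $n^{k-\varepsilon_k}$ vertices can be deleted from $\KG(n,k)$
  without lowering the chromatic number, where $\varepsilon_k$ is
  exponentially small, although no positive proportion can. If the
  chromatic number may drop by one, the best $\varepsilon_k$ is
  $3^{-k}$ up to a factor polynomial in $k$. The main step is a sharp
  bound which settles the $k$-partite case of a question on partial
  colourings of Kneser graphs. It also implies that for $d\geq 3$, the
  least number of $d$-faces in a balanced $d$-dimensional complex that
  does not embed in $\R^{2d}$ is exactly $3^{d+1}$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

For $n\geq 2k$, the \emph{Kneser graph} $\KG(n,k)$ has the $k$-element
subsets of $[n]=\{1,\dots,n\}$ as vertices, two of them being adjacent
when they are disjoint. Lov\'asz~\cite{Lov78} proved that its chromatic
number is $n-2k+2$. Schrijver~\cite{Sch78} showed that this remains
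true after the deletion of all sets containing two cyclically
consecutive elements, and that the resulting graph $\SG(n,k)$ is
vertex-critical. Kaiser and Stehl\'{\i}k~\cite{KS20,KS22} went on to
find an explicit edge-critical spanning subgraph $\XG(n,k)$ of
$\SG(n,k)$ with the same chromatic number.

These subgraphs are minimal with respect to inclusion. It is natural to
ask whether they also have the minimum number of vertices. Let
$r_j(n,k)$ be the largest size of a family $\D\subseteq\binom{[n]}k$
such that
\begin{equation*}
  \chi(\KG(n,k)-\D)\geq n-2k+2-j.
\end{equation*}
Thus, a smallest $(n-2k+2)$-chromatic subgraph of $\KG(n,k)$ has
$\binom nk-r_0(n,k)$ vertices. For fixed $k$, Schrijver deletes
$\Theta(n^{k-1})$ vertices. We prove that one can do much better.

\begin{theorem}\label{thm:main}
  Let $k\geq 3$ be fixed and let $n\to\infty$. Then:
  \begin{enumerate}[label=(\roman*)]
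  \item $r_0(n,k)=\Omega(n^{k-\beta})$ and $r_0(n,k)=O(n^{k-9/3^k})$,
    where
    \begin{equation*}
      \beta=\min\Bigl\{1-\frac1{2k^4},\ \frac{4k^6}{2^k}\Bigr\},
    \end{equation*}
  \item $r_1(n,k)=\Omega(n^{k-2k^4/3^k})$ and
    $r_1(n,k)=O(n^{k-3/3^k})$,
  \item $r_2(n,k)=\Theta(n^k)$.
  \end{enumerate}
\end{theorem}

In particular, for $k\geq 3$ and large $n$, the graph $\KG(n,k)$ has
$(n-2k+2)$-chromatic edge-critical subgraphs with fewer vertices than
$\XG(n,k)$.

The powers of $3$ come from a construction of Kiselev and
Kupavskii~\cite[Section~2.1]{KK22}. Take $k$ disjoint triples in $[n]$.
For each of the other $n-3k$ elements, use one colour on the sets that
contain it. For each triple, use one colour on the sets that contain at
least two of its elements. These $n-2k$ colours miss only the $3^k$
transversals of the triples. With $k-1$ triples and one singleton, the
same recipe uses $n-2k+1$ colours and misses $3^{k-1}$
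sets~\cite{NW26}. (For $k=2$, this variant shows that a deleted family
preserving the chromatic number is a graph of maximum degree at most
$2$, so $\SG(n,2)$ does have the minimum number of vertices.)

Kiselev and Kupavskii conjectured that exponentially many vertices have
to be deleted to lower the chromatic number, and suggested that the
correct base is $3$. Naserasr and Wang~\cite{NW26} proved a lower bound
of $2k$ and conjectured the exact value $3^{k-1}$ for $n\geq 3k-2$.
They also asked whether, for $n\geq 3k$ and $k\geq 5$, every partial
colouring with $n-2k$ colours misses at least $3^k$ vertices.

Call a family $\D\subseteq\binom{[n]}k$ \emph{$k$-partite} if $[n]$ can
be partitioned into classes $V_1,\dots,V_k$ so that every member of
$\D$ meets every class. Both constructions above miss $k$-partite
families. The main step towards Theorem~\ref{thm:main} is a positive
answer to the last question for all such families.

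\begin{theorem}\label{thm:partite}
  Let $k\geq 2$ and $n\geq 2k$. If $\D\subseteq\binom{[n]}k$ is
  $k$-partite and $\size\D<3^k$, then $\chi(\KG(n,k)-\D)\geq n-2k+1$.
\end{theorem}

The same argument has a geometric consequence. A $d$-dimensional
simplicial complex is \emph{balanced} if its $1$-skeleton is
$(d+1)$-colourable. Van Kampen~\cite{vK32} proved that the join of
$d+1$ triples of points, a balanced complex with $3^{d+1}$ faces of
dimension $d$, does not embed in $\R^{2d}$. We show that no balanced
example is smaller.

\begin{theorem}\label{thm:embed}
  Let $d\geq 3$. Every balanced $d$-dimensional simplicial complex with
  fewer than $3^{d+1}$ faces of dimension $d$ embeds piecewise linearly
  in $\R^{2d}$.
\end{theorem}

Some questions remain open. We do not obtain the base $3$ for families
that are not $k$-partite, nor for $n-2k+1$ colours. The latter is the
reason for the gap between $2^k$ and $3^k$ in
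Theorem~\ref{thm:main}(i).

The topological part of our argument is standard. It is a cohomological
form of Sarkaria's inequality~\cite{Sar90,Mat03}, whose relevance to
this problem was pointed out by Frick (see~\cite{KK22}). Averaging over
orderings of the ground set is also used in~\cite{KK22}. What is new is
that we evaluate the obstruction one class at a time, and control each
step by weights adapted to the family.

Section~\ref{sec:preliminaries} contains two preparatory lemmas. The
weights are constructed in Section~\ref{sec:orders} and used in
Section~\ref{sec:bound} to prove Theorems~\ref{thm:partite}
and~\ref{thm:embed}. Colourings with $n-2k+1$ colours are treated in
Section~\ref{sec:full}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:deletion}.

\section{Preliminaries}
\label{sec:preliminaries}

We view the sphere $S^{n-1}$ as the boundary of the cross-polytope. Its
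faces are the pairs $(A,B)$ of disjoint subsets of $[n]$, not both
empty. The face $(A,B)$ has dimension $\size A+\size B-1$, and its
interior points are positive exactly on $A$ and negative exactly on
$B$. The antipodal map $\tau$ sends $(A,B)$ to $(B,A)$. Chains and
cochains have coefficients in $\mathbb F_2$, and a chain is
\emph{symmetric} if it is fixed by $\tau$. The symmetric chains form
the chain complex of the quotient $\RP^{n-1}$.

Given a linear order on $[n]$, a face $(A,B)$ is \emph{alternating} if
the elements of $A\cup B$, listed in increasing order, belong to
$A,B,A,B,\dots$ in turn. Let $\alpha_m$ be the indicator cochain of the
alternating faces of dimension $m$. The identities behind Ky Fan's
lemma~\cite{Fan52} (see~\cite{HSSZ09}) are
\begin{equation}\label{eq:fan}
  \alpha_0+\tau\alpha_0=1,\qquad
  \delta\alpha_{m-1}=\alpha_m+\tau\alpha_m.
\end{equation}
Let $w$ generate $H^1(\RP^{n-1};\mathbb F_2)$. Multiplication by $w$ is
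the connecting map of the transfer sequence, so~\eqref{eq:fan} shows
that $\alpha_m+\tau\alpha_m$, as a cochain on the quotient, represents
$w^m$. Consequently, the value of $w^m$ on a symmetric cycle $z$ is
$\alpha_m(z)$, whichever order is used.

Let $k\geq 2$ and let $\D$ be $k$-partite. We write $X(\D)$ for the
subcomplex of all faces $(A,B)$ such that each of $A$ and $B$ either
belongs to $\D$ or has fewer than $k$ elements. A set of more than $k$
elements has two in the same class, and so contains a $k$-set outside
$\D$. Hence, $(A,B)$ lies in $X(\D)$ if and only if neither $A$ nor $B$
contains a vertex of $\KG(n,k)-\D$.

\begin{lemma}\label{l:cycle}
  Let $k\geq 2$, let $\D$ be $k$-partite, and suppose that
  $\KG(n,k)-\D$ is $N$-colourable, where $0\leq N<n$. Put $m=n-1-N$.
  Then $X(\D)$ carries a symmetric $m$-dimensional cycle $z$ such that
  $\alpha_m(z)=1$ for every linear order on $[n]$.
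\end{lemma}
\begin{proof}
  Let $\mathcal F_1,\dots,\mathcal F_N$ be the colour classes. Define
  an odd map $g:S^{n-1}\to\R^N$ by
  \begin{equation*}
    g_i(x)=\sum_{F\in\mathcal F_i}
    \Bigl(\prod_{a\in F}\max\{x_a,0\}-\prod_{a\in F}\max\{-x_a,0\}\Bigr).
  \end{equation*}
  Let $x$ be interior to a face $(A,B)$ outside $X(\D)$. One of $A$ and
  $B$ contains a member of some $\mathcal F_i$, and the other then
  contains none, so $g_i(x)\neq 0$. Therefore, $w^N$ vanishes on the
  quotient of $S^{n-1}\setminus X(\D)$.

  If $w^m$ vanished on the quotient of $X(\D)$, it would vanish on an
  open neighbourhood of this quotient. The product $w^mw^N=w^{n-1}$
  would then be zero on $\RP^{n-1}$, which is false. Hence $w^m$ takes
  the value $1$ on some cycle of the quotient of $X(\D)$.
\end{proof}

The next lemma localises a colouring to a bounded part of the ground
set. Removing colours whose sets share an element is a familiar device;
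see, for instance, \cite{ABBCI18,KK20}. We write $\KG(Y,k)$ for the
Kneser graph on the $k$-subsets of $Y$.

\begin{lemma}\label{l:local}
  Let $k\geq 3$, $h\geq 1$, and let $\D$ be $k$-partite. If
  $\chi(\KG(n,k)-\D)\leq n-h$, then there is a set $Y\subseteq[n]$ with
  $\size Y\leq 2k^4$ and $\chi(\KG(Y,k)-\D)\leq\size Y-h$.
\end{lemma}
\begin{proof}
  Choose a minimal set $Y$ with $\chi(\KG(Y,k)-\D)\leq\size Y-h$, put
  $y=\size Y$, and fix a colouring with $y-h$ colours. If all sets of
  some colour contained the same element, we could remove this element
  and this colour. Thus, every colour class $\mathcal F$ is nonempty
  and has no common element.

  Fix $F\in\mathcal F$, and for each $a\in F$ choose
  $F_a\in\mathcal F$ avoiding $a$. Every member of $\mathcal F$
  contains a pair $\{a,b\}$ with $a\in F$ and $b\in F_a$. It follows
  that $\size{\mathcal F}\leq k^2\binom{y-2}{k-2}$.

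  Suppose that $y>2k^4$. The family $\D$ has at most $(y/k)^k$ members
  in $Y$. This is at most $\frac12\binom yk$, because
  $k!/k^k\leq 2/9$ and $\binom yk\geq y^k/(2\,k!)$. Therefore,
  \begin{equation*}
    \frac12\binom yk\leq yk^2\binom{y-2}{k-2}
    =\frac{k^3(k-1)}{y-1}\binom yk,
  \end{equation*}
  which contradicts $y>2k^4$.
\end{proof}

\section{Random orders}
\label{sec:orders}

Let $V$ be a finite set. A \emph{cell} is an ordered pair $(a,b)$ of
distinct elements of $V$; it has \emph{row} $a$ and \emph{column} $b$.
We regard a set $H$ of cells as a bipartite graph between its set of
rows $R$ and its set of columns $C$. An element of $R\cap C$ gives two
vertices of this graph. The six cells on a $3$-element set form a
$6$-cycle, which we call a \emph{triad}.

For a linear order $<$ on $V$, let $[a<b]$ be $1$ if $a<b$ and $0$
otherwise. The order \emph{splits} on $H$ if there are integers $\xi_a$
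and $\eta_b$ such that
\begin{equation*}
  [a<b]=\xi_a+\eta_b\quad\text{for all }(a,b)\in H.
\end{equation*}
Equivalently, the alternating sum of $[a<b]$ around every cycle of $H$
is zero. Let $s(H)$ be the probability that a uniformly random linear
order does not split on $H$. The function $s$ is monotone, and $s(H)$
is at most the sum of its values on the $2$-connected blocks of $H$.

\begin{observation}\label{obs:split}
  Put $u=\size{R\setminus C}$, $v=\size{C\setminus R}$ and
  $t=\size{R\cap C}$. If $u,v\geq 1$ and $t\leq 2$, then
  \begin{equation*}
    1-s(H)\geq\frac{\kappa\,u!\,v!}{(u+v+t-1)!},
  \end{equation*}
  where $\kappa=1$ if $t=0$, and $\kappa=2$ otherwise. In particular,
  $s(H)\leq 1/3$ if $H$ is a $4$-cycle, and $s(H)\leq 2/3$ if $H$ is a
  $6$-cycle with one chord.
\end{observation}
\begin{proof}
  Moving the least element $x$ of $R\cup C$ to the end changes $[a<b]$
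  by $[b=x]-[a=x]$. Thus, splitting depends only on the induced cyclic
  order of $R\cup C$. There are $\kappa\,u!\,v!$ cyclic orders which
  can be read as
  \begin{equation*}
    x,\quad R\setminus C,\quad x',\quad C\setminus R,
  \end{equation*}
  where $x$ and $x'$ stand for the elements of $R\cap C$ and may be
  absent. Such an order splits, since $[a<b]=1-[b=x]$ on $H$. This
  proves the inequality.

  A $4$-cycle has $u=v=2$ and $t=0$. The cycle space of a $6$-cycle
  with one chord is generated by two $4$-cycles.
\end{proof}

The following lemma is the key to the paper. The exponent $5/4$ is
chosen so that $4$-cycles, $8$-cycles and triads can all be
accommodated.

\begin{lemma}\label{l:weights}
  Let $p$ and $q$ be probability distributions on $V$, and call a cell
  $(a,b)$ \emph{admissible} if $p_aq_b>0$. There are weights
  $\omega(a,b)\geq 0$ on the admissible cells such that:
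  \begin{enumerate}[label=(W\arabic*)]
  \item $\sum_{(a,b)}\omega(a,b)\,(9p_aq_b)^{5/4}\leq 1$,
  \item every set $H$ of admissible cells has total weight
    $\omega(H)\geq s(H)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We first give every admissible cell the \emph{basic weight}
  \begin{equation*}
    \omega_0(a,b)=\tfrac19\,(9p_aq_b)^{-1/4}.
  \end{equation*}
  Put $\rho_a=3\sqrt{p_aq_a}$. Consider an unordered pair $\{a,b\}$
  with $\theta=\rho_a\rho_b>0$. The numbers $9p_aq_b$ and $9p_bq_a$
  have product $\theta^2$, so
  \begin{equation}\label{eq:pair}
    \omega_0(a,b)+\omega_0(b,a)\geq\tfrac29\,\theta^{-1/4}.
  \end{equation}
  Name the pair so that $9p_aq_b\leq\theta$, and give the cell $(a,b)$
  the \emph{extra weight} $\max\{0,\frac13-\frac29\theta^{-1/4}\}$.
  Doing so for every such pair defines $\omega$.

  \begin{claim}\label{cl:budget}
    Condition (W1) holds.
  \end{claim}
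  \begin{claimproof}
    Write $\sigma_r=\sum_a\rho_a^r$. The basic weights contribute
    \begin{equation*}
      \sum_{a\neq b}p_aq_b=1-\sigma_2/9
    \end{equation*}
    to the sum in (W1). We shall twice use the inequality
    \begin{equation}\label{eq:cubic}
      3y\leq y^3+2\qquad(y\geq 0).
    \end{equation}
    With $y=\theta^{1/4}$, it shows that the extra weight of a pair
    contributes at most
    \begin{equation*}
      \tfrac19\,\theta\max\{0,\,3\theta^{1/4}-2\}\leq\tfrac19\,\theta^{7/4}.
    \end{equation*}
    It therefore suffices to prove that
    $\sum_{\{a,b\}}(\rho_a\rho_b)^{7/4}\leq\sigma_2$.

    By the Cauchy--Schwarz inequality, $\sigma_1\leq 3$. Write
    $\sigma_2=3y^2$ with $y\geq 0$. H\"older's inequality gives
    \begin{equation*}
      \sigma_{7/4}\leq\sigma_1^{1/4}\sigma_2^{3/4}
      \quad\text{and}\quad
      \sigma_2\leq\sigma_1^{3/5}\sigma_{7/2}^{2/5},
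    \end{equation*}
    whence $\sigma_{7/4}\leq 3y^{3/2}$ and $\sigma_{7/2}\geq 3y^5$.
    Using~\eqref{eq:cubic} again,
    \begin{equation*}
      2\sum_{\{a,b\}}(\rho_a\rho_b)^{7/4}
      =\sigma_{7/4}^2-\sigma_{7/2}
      \leq 3y^2(3y-y^3)\leq 6y^2=2\sigma_2.
    \end{equation*}
  \end{claimproof}

  \begin{claim}\label{cl:cover}
    Let $H$ be a nonempty set of admissible cells. Then:
    \begin{enumerate}[label=(\roman*)]
    \item $\omega(H)\geq(\size H/9)^{5/4}$,
    \item if $H$ is a cycle of length $2\ell$, then
      $\omega(H)\geq\frac{2\ell}9\sqrt{\ell/3}$,
    \item if $H$ is a triad, then $\omega(H)\geq 1$.
    \end{enumerate}
  \end{claim}
  \begin{claimproof}
    The products $p_aq_b$ have sum at most $1$ over $H$, and the
    function $x\mapsto x^{-1/4}$ is convex and decreasing. This
    gives~(i).

    A cycle of length $2\ell$ uses each of $\ell$ rows and $\ell$
    columns twice. The geometric mean of $p_aq_b$ over its cells is
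    therefore at most $1/\ell^2$, and (ii) follows from the inequality
    between arithmetic and geometric means.

    By~\eqref{eq:pair} and the choice of the extra weights, each of the
    three pairs in a triad carries weight at least $1/3$. This
    gives~(iii).
  \end{claimproof}

  We now verify (W2). We may assume that $H$ is $2$-connected. Since
  $s(H)\leq 1$, Claim~\ref{cl:cover} allows us to assume also that
  $\size H\leq 8$ and that $H$ contains no triad. All degrees in $H$
  are at least $2$, so $\size R,\size C\leq\size H/2$. Five cells are
  thus impossible, and four cases remain. In each of them, we bound
  $s(H)$ by Observation~\ref{obs:split} and $\omega(H)$ by
  Claim~\ref{cl:cover}.

  If $\size H=4$, then $H$ is a $4$-cycle and
  $s(H)\leq 1/3<(4/9)^{5/4}$.

  If $\size H=6$, then $H$ is $K_{2,3}$ or a $6$-cycle. In the first
  case $R\cap C=\emptyset$ and $s(H)\leq 1/2<(6/9)^{5/4}$. In the
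  second case, one of the three possible chords is a cell, since $H$ is
  not a triad. Hence $s(H)\leq 2/3\leq\omega(H)$.

  If $\size H=7$, then $H$ is $K_{3,3}$ minus two disjoint edges, that
  is, a $6$-cycle with one chord. Hence $s(H)\leq 2/3<(7/9)^{5/4}$.

  Finally, let $\size H=8$. If $\size R=\size C=4$, then $H$ is an
  $8$-cycle and $\omega(H)\geq\frac89\sqrt{4/3}>1$. Otherwise we may
  assume that $(\size R,\size C)$ is $(2,4)$, $(3,3)$ or $(3,4)$; the
  transposed cases are the same. The size $t$ of $R\cap C$ is then at
  most $0$, $1$ or $2$, respectively. For the first two bounds, count
  the available cells. For the third, note that every column has degree
  $2$, so $R\subseteq C$ would produce a triad on $R$.
  Observation~\ref{obs:split} gives the following lower bounds:
  \begin{equation*}
    \begin{array}{c|cccccc}
      (u,v,t)&(2,4,0)&(3,3,0)&(2,2,1)&(3,4,0)&(2,3,1)&(1,2,2)\\\hline
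      1-s(H)&2/5&3/10&1/3&1/5&1/5&1/6
    \end{array}
  \end{equation*}
  Thus $s(H)\leq 5/6<(8/9)^{5/4}$, and the proof is complete.
\end{proof}

\section{The bound $3^k$}
\label{sec:bound}

Let $V_1,\dots,V_k$ be finite sets and put
$P=V_1\times\dots\times V_k$. We write elements of $P$ as words
$A=a_1\dots a_k$ and $B=b_1\dots b_k$. An \emph{essential bicycle} on a
set $\D\subseteq P$ is a function $T$ from $P\times P$ to an abelian
group with the following properties:
\begin{enumerate}[label=(B\arabic*)]
\item $T(A,B)=0$ unless $A,B\in\D$ and $a_i\neq b_i$ for all $i$,
\item the sum of $T(A,B)$ over any one of the $2k$ letters, the others
  being fixed, is zero,
\item for every choice of linear orders $<_i$ on the sets $V_i$, the
  sum of $T(A,B)$ over the pairs with $a_i<_ib_i$ for all $i$ is
  nonzero.
\end{enumerate}

\begin{proposition}\label{p:bicycle}
  If there is an essential bicycle on $\D$, then $\size\D\geq 3^k$.
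\end{proposition}
\begin{proof}
  The set $\D$ is nonempty by (B3). Let $\D_i$ be the set of prefixes
  of length $i$ of the words in $\D$. For $A\in\D_i$, let $\mu(A)$ be
  the proportion of the words in $\D$ that begin with $A$; on all other
  words, $\mu$ is zero.

  For $A,B\in\D_{i-1}$, apply Lemma~\ref{l:weights} to the
  distributions
  \begin{equation*}
    p_a=\mu(Aa)/\mu(A),\qquad q_b=\mu(Bb)/\mu(B)
  \end{equation*}
  on $V_i$. Denote the resulting weights by $\omega_{A,B}$, and put
  $\omega_{A,B}(a,a)=0$. Define $\lambda$ on each $\D_i\times\D_i$ by
  giving the pair of empty words the value $1$ and setting
  \begin{equation*}
    \lambda(Aa,Bb)=\lambda(A,B)\,\omega_{A,B}(a,b).
  \end{equation*}
  We bound $\Lambda=\sum_{A,B\in\D}\lambda(A,B)$ from both sides.

  \setcounter{claim}{0}
  \begin{claim}
    $\Lambda\leq(\size\D^2/9^k)^{5/4}$.
  \end{claim}
  \begin{claimproof}
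    By (W1), the quantity
    \begin{equation*}
      \sum_{A,B\in\D_i}\lambda(A,B)\,\bigl(9^i\mu(A)\mu(B)\bigr)^{5/4}
    \end{equation*}
    does not increase with $i$. It equals $1$ for $i=0$, and
    $\Lambda\,(9^k/\size\D^2)^{5/4}$ for $i=k$.
  \end{claimproof}

  \begin{claim}
    $\Lambda\geq 1$.
  \end{claim}
  \begin{claimproof}
    Choose the orders $<_1,\dots,<_k$ independently and uniformly at
    random. Starting with $T_k=T$, define a function $T_{i-1}$ on pairs
    of words of length $i-1$ by
    \begin{equation*}
      T_{i-1}(A,B)=\sum_{a<_ib}T_i(Aa,Bb).
    \end{equation*}
    Each $T_i$ inherits (B2), and (B1) with $\D_i$ in place of $\D$. It
    depends only on $<_{i+1},\dots,<_k$. Let $\Lambda_i$ be the sum of
    $\lambda$ over the support of $T_i$. Then $\Lambda_k\leq\Lambda$,
    and $\Lambda_0=1$ by (B3). It remains to show that
    $\mathbb E\Lambda_{i-1}\leq\mathbb E\Lambda_i$.

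    Condition on $<_{i+1},\dots,<_k$ and fix $A,B\in\D_{i-1}$. The set
    \begin{equation*}
      H=\{(a,b):\,T_i(Aa,Bb)\neq 0\}
    \end{equation*}
    consists of admissible cells. If $<_i$ splits on $H$, then by (B2),
    \begin{equation*}
      T_{i-1}(A,B)=\sum_{(a,b)\in H}(\xi_a+\eta_b)\,T_i(Aa,Bb)=0.
    \end{equation*}
    Hence, $T_{i-1}(A,B)$ is nonzero with probability at most $s(H)$,
    which is at most $\omega_{A,B}(H)$ by (W2). Multiply by
    $\lambda(A,B)$ and sum over $A$ and $B$. This shows that the
    conditional expectation of $\Lambda_{i-1}$ is at most $\Lambda_i$.
  \end{claimproof}

  The two claims together give $\size\D^2\geq 9^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
  Suppose that $\KG(n,k)-\D$ is $(n-2k)$-colourable, and let $z$ be the
  cycle of dimension $2k-1$ given by Lemma~\ref{l:cycle}. Identify each
  member of $\D$ with the word listing its elements in $V_1,\dots,V_k$.
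  Let $T(A,B)\in\mathbb F_2$ be the coefficient of $(A,B)$ in $z$.

  Every $(2k-1)$-dimensional face of $X(\D)$ is a pair of disjoint
  members of $\D$, so (B1) holds. Condition (B2) is the equation
  $\partial z=0$. Given orders $<_i$, order $[n]$ by placing the classes
  $V_1,\dots,V_k$ one after another. A pair of disjoint members of $\D$
  is then alternating exactly if $a_i<_ib_i$ for all $i$. Thus, (B3)
  follows from $\alpha_{2k-1}(z)=1$, and Proposition~\ref{p:bicycle}
  yields $\size\D\geq 3^k$.
\end{proof}

To prove Theorem~\ref{thm:embed}, we recall van Kampen's obstruction.
Let $K$ be a finite $d$-dimensional complex with oriented faces. Let
$L$ be the abelian group with a generator $e(A,B)$ for each ordered
pair of disjoint $d$-faces, subject to the relations
\begin{equation*}
  e(B,A)=(-1)^de(A,B)\quad\text{and}\quad\sum_A[A:E]\,e(A,B)=0.
\end{equation*}
There is one relation of the second kind for each $(d-1)$-face $E$ and
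each $d$-face $B$ disjoint from $E$. The sum runs over the $d$-faces
$A\supset E$ disjoint from $B$, and $[A:E]=\pm1$ is the incidence
number. For a linear map $g:K\to\R^{2d}$ in general position, let
\begin{equation*}
  o(K)=\sum_{\{A,B\}}\bigl(g(A)\cdot g(B)\bigr)\,e(A,B)\in L,
\end{equation*}
where the dot denotes the signed intersection number.

\begin{theorem}[van Kampen~\cite{vK32}, Shapiro~\cite{Sha57},
  Wu~\cite{Wu65}; see~\cite{FKT94}]\label{thm:vk}
  The element $o(K)$ does not depend on $g$. If $d\geq 3$ and
  $o(K)=0$, then $K$ embeds piecewise linearly in $\R^{2d}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
  Let $K$ be balanced with colour classes $V_1,\dots,V_k$, where
  $k=d+1$, and suppose that $o(K)\neq 0$. Orient every face by the
  order of the classes, and let $\D$ be the set of $d$-faces. Put
  $T(A,B)=e(A,B)$ for disjoint $A,B\in\D$, and $T(A,B)=0$ otherwise.
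  Then (B1) holds. So does (B2), since $[A:E]$ depends only on the
  class missed by $E$.

  Given orders $<_i$, place the vertices on the moment curve in
  $\R^{2d}$ in these orders, one class after another. Two disjoint
  $d$-simplices on the moment curve meet if and only if their vertices
  alternate, and they then cross transversally in one point. By
  continuity, the sign of this crossing is the same for all pairs with
  $a_1<b_1<\dots<a_k<b_k$. The sum in (B3) is therefore $\pm o(K)$, and
  Proposition~\ref{p:bicycle} gives $\size\D\geq 3^{d+1}$. Now apply
  Theorem~\ref{thm:vk}.
\end{proof}

\section{Full chromatic number}
\label{sec:full}

We turn to families whose deletion saves just one colour. The
\emph{shadow} of $\D$ consists of the $(k-1)$-sets contained in a
member of $\D$. The \emph{link} of an element $x$ is the family of sets
$A\setminus\{x\}$ with $x\in A\in\D$. A \emph{cycle} in a family of
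sets of equal size is a nonzero $\mathbb F_2$-chain with zero
simplicial boundary.

\begin{proposition}\label{p:full}
  Let $k\geq 3$, let $\D$ be $k$-partite, and suppose that
  $\KG(n,k)-\D$ is $(n-2k+1)$-colourable. Then:
  \begin{enumerate}[label=(\roman*)]
  \item $\size\D\geq 2^k/(2k^2)$,
  \item for some $v$, there is a $v$-element set containing at least
    $v-1$ members of $\D$, where $v\geq k$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $z$ be the cycle of dimension $2k-2$ given by
  Lemma~\ref{l:cycle}. Write $z=T+\tau T$, where $T$ collects the faces
  $(A,E)$ with $A\in\D$ and $\size E=k-1$. Let $W$ and $W'$ be the
  $\mathbb F_2$-spaces with bases $\D$ and $\binom{[n]}{k-1}$,
  respectively. We view $T$ as an element of $W\otimes W'$. The
  equation $\partial z=0$ says that $(1\otimes\partial)T=0$ and that
  \begin{equation*}
    S=(\partial\otimes 1)T=\partial T
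  \end{equation*}
  is symmetric.

  (i) Since $S$ is symmetric, it is supported on pairs of disjoint
  members of the shadow. By~\eqref{eq:fan}, every linear order
  satisfies
  \begin{equation*}
    \alpha_{2k-3}(S)=\alpha_{2k-2}(T+\tau T)=1,
  \end{equation*}
  and so makes one of these pairs alternating. A random order does this
  for a given pair with probability $1/\binom{2k-2}{k-1}$. The shadow
  has at most $k\size\D$ members, whence
  \begin{equation*}
    k^2\size\D^2\geq\binom{2k-2}{k-1}\geq\frac{4^{k-1}}{k^2}.
  \end{equation*}

  (ii) We first show that some link contains a cycle. Suppose not. We
  then have the following property:
  \begin{equation}\label{eq:avoid}
    \text{if $\nu\in W$ and no set in $\partial\nu$ contains $x$,
      then no set in $\nu$ contains $x$.}
  \end{equation}
  Indeed, removing $x$ from the sets of $\nu$ that contain it gives a
  chain in the link of $x$ with zero boundary. In particular,
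  $\partial$ is injective on $W$.

  The tensor $S$ lies in $\partial W\otimes W'$ and is symmetric, so it
  lies in $\partial W\otimes\partial W$. By injectivity,
  $S=(\partial\otimes\partial)M$ for a unique $M\in W\otimes W$; this
  $M$ is symmetric, and $T=(1\otimes\partial)M$. For $A\in\D$, the
  boundary of the row of $M$ indexed by $A$ is a row of $T$, so it
  avoids every element of $A$. By~\eqref{eq:avoid}, the row of $M$ does
  too. Thus, $M$ is a symmetric chain of $X(\D)$, and
  $\partial M=T+\tau T=z$. Now~\eqref{eq:fan} gives
  \begin{equation*}
    \alpha_{2k-2}(z)=\alpha_{2k-1}(M+\tau M)=0,
  \end{equation*}
  a contradiction.

  Take a cycle in the link of an element $x$, and let its sets cover
  $v-1$ elements. Let $E$ be a set of the cycle and $y\in E$. For each
  of the $k-2$ other elements $y'\in E$, the set $E\setminus\{y'\}$
  lies in a further set of the cycle, and these sets are distinct.
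  Hence, each covered element lies in at least $k-1$ sets of the cycle.
  As the sets have size $k-1$, there are at least $v-1$ of them. Adding
  $x$ to each proves~(ii).
\end{proof}

\section{Deleting many vertices}
\label{sec:deletion}

We can now prove Theorem~\ref{thm:main}. Implied constants in this
section depend only on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For the upper bounds, we use a theorem of Erd\H os~\cite{Erd64}: a
  family of $\ell$-subsets of $[n]$ which does not contain all
  transversals of $\ell$ disjoint triples has
  $O(n^{\ell-1/3^{\ell-1}})$ members. If
  $\chi(\KG(n,k)-\D)\geq n-2k+1$, then the first colouring in
  Section~\ref{sec:introduction} shows that this applies to $\D$ with
  $\ell=k$. If $\chi(\KG(n,k)-\D)=n-2k+2$, then the second colouring
  shows that it applies to each of the $n$ links with $\ell=k-1$. This
  gives the upper bounds in (ii) and (i), and the one in (iii) is
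  trivial.

  For the lower bounds, partition $[n]$ into $k$ classes of size at
  least $\lfloor n/k\rfloor$. Let $\mathcal P$ be the family of all
  $\Theta(n^k)$ transversals. The complex $X(\mathcal P)$ has dimension
  at most $2k-1$, so Lemma~\ref{l:cycle} shows that
  $\chi(\KG(n,k)-\mathcal P)\geq n-2k$. This proves~(iii).

  Put $m=2k^4$. Given $\gamma>0$, choose each member of $\mathcal P$
  independently with probability $p=n^{-\gamma}$. The expected number
  of chosen sets is $\Theta(n^{k-\gamma})$. We may assume below that
  $\gamma<k$, since otherwise the bound being proved follows from
  $r_1(n,k)\geq r_0(n,k)\geq 1$.

  Let $e$ be a positive integer depending on $k$, and take
  $\gamma=m/e$. The expected number of chosen subfamilies with $e$
  members covering at most $m$ elements is $O(n^mp^e)=O(1)$. Remove one
  member of each such subfamily. For some outcome, we obtain a
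  $k$-partite family $\D$ of size $\Omega(n^{k-m/e})$ with fewer than
  $e$ members in any set of at most $m$ elements.

  Take $e=3^k$. If $\KG(n,k)-\D$ were $(n-2k)$-colourable,
  Lemma~\ref{l:local} would give a set $Y$ of at most $m$ elements on
  which Theorem~\ref{thm:partite} fails. This proves the lower bound
  in~(ii). In the same way, taking $e=\lceil 2^k/(2k^2)\rceil$ and
  using Proposition~\ref{p:full}(i) gives
  $r_0(n,k)=\Omega(n^{k-4k^6/2^k})$.

  Finally, take $\gamma=1-1/m$. For $k\leq v\leq m$, the expected
  number of chosen subfamilies with $v-1$ members covering at most $v$
  elements is
  \begin{equation*}
    O(n^vp^{v-1})=O\bigl(pn^{2+(v-2)/m}\bigr)=o(pn^k),
  \end{equation*}
  because $k\geq 3$. Remove one member of each such subfamily. For some
  outcome, this leaves a $k$-partite family $\D$ of size
  $\Omega(n^{k-1+1/m})$. By Lemma~\ref{l:local} and
  Proposition~\ref{p:full}(ii), the graph $\KG(n,k)-\D$ is not
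  $(n-2k+1)$-colourable. This completes the proof of~(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBCI18} J.~Aisenberg, M.~L.~Bonet, S.~Buss, A.~Cr\u{a}ciun
  and G.~Istrate. Short proofs of the Kneser--Lov\'asz coloring
  principle. \emph{Inform.\ and Comput.} 261 (2018), 296--310.

\bibitem{Erd64} P.~Erd\H os. On extremal problems of graphs and
  generalized graphs. \emph{Israel J.\ Math.} 2 (1964), 183--190.

\bibitem{Fan52} K.~Fan. A generalization of Tucker's combinatorial
  lemma with topological applications. \emph{Ann.\ of Math.} 56 (1952),
  431--437.

\bibitem{FKT94} M.~H.~Freedman, V.~S.~Krushkal and P.~Teichner. Van
  Kampen's embedding obstruction is incomplete for $2$-complexes in
  $\R^4$. \emph{Math.\ Res.\ Lett.} 1 (1994), 167--176.

\bibitem{HSSZ09} B.~Hanke, R.~Sanyal, C.~Schultz and G.~M.~Ziegler.
  Combinatorial Stokes formulas via minimal resolutions.
  \emph{J.\ Combin.\ Theory Ser.\ A} 116 (2009), 404--420.

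\bibitem{KS20} T.~Kaiser and M.~Stehl\'{\i}k. Edge-critical subgraphs
  of Schrijver graphs. \emph{J.\ Combin.\ Theory Ser.\ B} 144 (2020),
  191--196.

\bibitem{KS22} T.~Kaiser and M.~Stehl\'{\i}k. Edge-critical subgraphs
  of Schrijver graphs II: The general case. arXiv:2007.09204.

\bibitem{vK32} E.~R.~van Kampen. Komplexe in euklidischen R\"aumen.
  \emph{Abh.\ Math.\ Sem.\ Univ.\ Hamburg} 9 (1932), 72--78 and
  152--153.

\bibitem{KK22} S.~Kiselev and A.~Kupavskii. Sharp bounds for the
  chromatic number of random Kneser graphs. arXiv:1810.01161.

\bibitem{KK20} S.~Kiselev and A.~Kupavskii. Trivial colors in colorings
  of Kneser graphs. arXiv:2012.14528.

\bibitem{Lov78} L.~Lov\'asz. Kneser's conjecture, chromatic number, and
  homotopy. \emph{J.\ Combin.\ Theory Ser.\ A} 25 (1978), 319--324.

\bibitem{Mat03} J.~Matou\v sek. \emph{Using the Borsuk--Ulam Theorem}.
  Springer, Berlin, 2003.

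\bibitem{NW26} R.~Naserasr and L.~Wang. A unified perspective on the
  Erd\H os--Ko--Rado and Kneser--Lov\'asz theorems. arXiv:2612.42004.

\bibitem{Sar90} K.~S.~Sarkaria. A generalized Kneser conjecture.
  \emph{J.\ Combin.\ Theory Ser.\ B} 49 (1990), 236--240.

\bibitem{Sch78} A.~Schrijver. Vertex-critical subgraphs of Kneser
  graphs. \emph{Nieuw Arch.\ Wisk.\ (3)} 26 (1978), 454--461.

\bibitem{Sha57} A.~Shapiro. Obstructions to the imbedding of a complex
  in a euclidean space. I. The first obstruction. \emph{Ann.\ of Math.}
  66 (1957), 256--269.

\bibitem{Wu65} W.-T.~Wu. \emph{A Theory of Imbedding, Immersion, and
    Isotopy of Polytopes in a Euclidean Space}. Science Press, Peking,
  1965.

\end{thebibliography}

\end{document}
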